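\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\tran}{^{\mathsf T}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\title{The Exact Exponent of Gaussian Approximation\\ for Multiple Time Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\it Abstract.}
We determine the best polynomial rate at which the partial sums of a nondegenerate, possibly nonstationary, vector-valued time series can be coupled with a Gaussian process. If the series has $p>2$ moments and its cumulative functional dependence measure decays like $i^{-\chi}$, the exponent is
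\[
\max\Big\{\frac1p,\ \frac1{2+2p\chi},\ \frac{1-2\chi}{2+4\chi}\Big\}.
\]
In particular, the rate $o_P(n^{1/p})$ holds as soon as $\chi>1/2-1/p$, whereas the previous threshold grows like $p/4$. For stationary series this rate holds almost surely and without nondegeneracy. The matching lower bounds apply to every centered Gaussian approximant.

\section{Introduction}

A strong invariance principle places the partial sums $S_i=X_1+\dots+X_i$ and a Gaussian process on one probability space and bounds the distance between their paths. For i.i.d.\ real variables with a finite $p$th moment, $p>2$, Koml\'os, Major and Tusn\'ady (1975, 1976, \cite{KMT}) obtained the optimal bound $o(n^{1/p})$. Sakhanenko (2006, \cite{Sak}) treated nonidentical distributions. Einmahl (1989, \cite{Ein}) and G\"otze and Zaitsev (2008, \cite{GZ}) treated independent vectors.

We study centered $\R^d$-valued processes of the form
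\begin{equation}\label{model}
X_i=H_i(\epsilon_i,\epsilon_{i-1},\ldots),\qquad i\in\mathbb Z,
\end{equation}
where the $\epsilon_i$ are i.i.d.\ and the $H_i$ are measurable. The problem is to find the smallest $\tau_n$ for which $(S_i)_{i\le n}$ can be coupled with a centered Gaussian process $(G_i)_{i\le n}$ having independent increments, so that
\begin{equation}\label{goal}
\max_{i\le n}|S_i-G_i|=o_P(\tau_n).
\end{equation}
The answer depends on $p$ and on the polynomial decay rate $\chi$ of the dependence, defined in \eqref{decay}.

For stationary processes, Wu (2007, \cite{Wu07}) used martingale embedding, which stops at $n^{1/4}$. Liu and Lin (2009, \cite{LL}) reached $n^{1/p}$ for $2<p<4$. Berkes, Liu and Wu (2014, \cite{BLW}) reached it almost surely for all $p>2$ when $d=1$. For nonstationary vectors, slower rates were given by Wu and Zhou (2011, \cite{WZ}) and Mies and Steland (2023, \cite{MS}). The work closest to ours is Karmakar and Wu (2020, \cite{KW}). They proved \eqref{goal} with $\tau_n=n^{1/p}$ when
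\[
\chi>\chi_0=\frac{p^2-4+(p-2)\sqrt{p^2+20p+4}}{8p},
\]
and with an explicit larger exponent when $\chi<\chi_0$. For $d=1$, Bonnerjee, Karmakar and Wu (2024, \cite{BKW}) identified the variance of the approximant under $\chi>\max(\chi_0,1)$, and removed nondegeneracy under a stronger decay condition. Ge and Liu (2026, \cite{GL}) gave a nonstationary almost sure version, again with $\chi>1$.

In this paper we find the optimal exponent for every $p>2$ and $\chi>0$, under the hypotheses of \cite{KW}. The threshold for the rate $n^{1/p}$ turns out to be
\[
\chi_*=\frac12-\frac1p .
\]
For $p=4$ it is $1/4$, while $\chi_0=1$. As $p\to\infty$ it stays below $1/2$, while $\chi_0\sim p/4$. The number $\chi_*$ is familiar as the threshold for the martingale approximation in \cite{Wu07}; we show that the Gaussian approximation needs nothing more. Below $\chi_*$ there are two further regimes. We also show that the nondegeneracy condition of \cite{KW} cannot be deleted for nonstationary vectors.

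Section \ref{sec:main} states the results, and Section \ref{sec:app} gives applications. Section \ref{sec:key} outlines the proof of the upper bound. Section \ref{sec:lower} proves the lower bounds, and Section \ref{sec:detail} proves the upper bounds. Auxiliary lemmas are collected in Section \ref{sec:useful}.

We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|U\|_p=(E|U|^p)^{1/p}$, and $\succeq$ for the positive semidefinite order. For a finite sequence $x$ of vectors or matrices, put
\[
x_I=\sum_{i\in I}x_i,\qquad |x|_1=\sum_i|x_i|,\qquad \|x\|_*=\max_t\Big|\sum_{i\le t}x_i\Big|.
\]
A \emph{dyadic interval} in a string of $2^j$ consecutive indices is one obtained by repeated halving. Sums over interval lengths $m$ or $\ell$ run over powers of two. Given independent variables $e_k$, the operator $E^K$ integrates out those with $k\in K$, and $E^k=E^{\{k\}}$. Positive constants $c,C$ may change from line to line and never depend on $n$.

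\section{Main Results}\label{sec:main}

Let $X_i^{(k)}$ be $X_i$ with $\epsilon_k$ replaced by an independent copy. The functional dependence measure of Wu (2005, \cite{Wu05}), in its uniform version, and its tail sum are
\[
\delta_{j,p}=\sup_i\|X_i-X_i^{(i-j)}\|_p,\qquad \Theta_{i,p}=\sum_{j\ge i}\delta_{j,p}.
\]
We assume that $p>2$, that $\Theta_{0,p}<\infty$, and that for some $\chi>0$ and $A\ge0$,
\begin{equation}\label{decay}
\Theta_{i,p}=O\big(i^{-\chi}(\log i)^{-A}\big).
\end{equation}
The other two conditions of \cite{KW} are the following.
\begin{enumerate}[(2.A)]
\item The family $(|X_i|^p)_{i\ge1}$ is uniformly integrable.
\item There are $\lambda_*>0$ and $l_*$ such that $\Var(S_{t+l}-S_t)\succeq\lambda_*lI_d$ for all $t\ge0$ and $l\ge l_*$.
\end{enumerate}
Let $\mathcal P_k=E(\cdot\mid\epsilon_j,j\le k)-E(\cdot\mid\epsilon_j,j<k)$. Our approximant, as in \cite{WZ}, is
\begin{equation}\label{G}
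G_i=\sum_{t\le i}\Sigma_t^{1/2}Z_t,\qquad \Sigma_t=\Var(D_t),\qquad D_t=\sum_{i\ge t}\mathcal P_tX_i,
\end{equation}
with $Z_t$ i.i.d.\ $N(0,I_d)$. Define
\begin{equation}\label{kappa}
\kappa=\max\Big\{\frac1p,\frac1{2+2p\chi},\frac{1-2\chi}{2+4\chi}\Big\}.
\end{equation}
The maximum is the first term for $\chi\ge\chi_*$, the second for $1/2-2/p\le\chi\le\chi_*$, and the third for $\chi\le1/2-2/p$.

\begin{theorem}\label{upper}
Assume $EX_i=0$, \eqref{decay} and (2.B), and let $G$ be as in \eqref{G}.
\begin{enumerate}[(i)]
\item Suppose that (2.A) holds, and that either $\chi>\chi_*$, or $\chi=\chi_*$ and $A\ge20$. Then \eqref{goal} holds with $\tau_n=n^{1/p}$.
\item If $\chi\le\chi_*$, then \eqref{goal} holds with $\tau_n=n^\kappa(\log n)^{20}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{lower}
Let $p>2$, $\chi>0$ and $A\ge0$.
\begin{enumerate}[(i)]
\item For every $d\ge1$ and $\kappa'<\kappa$ there is a centered process satisfying \eqref{decay}, (2.A) and (2.B) such that, under any couplings with centered Gaussian processes $(G_i)_{i\le n}$,
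\[
\liminf_{n\to\infty}P\Big(\max_{i\le n}|S_i-G_i|>n^{\kappa'}\Big)\ge\frac12 .
\]
It can be chosen stationary if $\chi\ge1/2-2/p$.
\item For $d=2$ and $\chi<1$ there is a centered process satisfying (2.A) and $\Theta_{i,p}=O(i^{-\chi})$ for which \eqref{goal} fails with $\tau_n=n^{(1-\chi)/(2+2\chi)}$, whatever the centered Gaussian approximant.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{as}
Suppose that $H_i$ does not depend on $i$, $EX_0=0$, and \eqref{decay} holds with $\chi>\chi_*$. Let $\Sigma=\sum_{k\in\mathbb Z}\Cov(X_0,X_k)$, possibly singular. On a richer probability space there are i.i.d.\ $N(0,I_d)$ vectors $Z_t$ such that
\[
S_n-\Sigma^{1/2}(Z_1+\dots+Z_n)=o(n^{1/p})\quad\text{almost surely}.
\]
\end{theorem}

For $\chi<\chi_0$, the exponent in \cite[Theorem 2.1]{KW} exceeds $\max(1/p,1/2-\chi)\ge\kappa$. Thus Theorem \ref{upper} improves that result strictly on its whole range. By Theorem \ref{lower}(i), the exponent $\kappa$ cannot be lowered, and $\chi_*$ cannot be lowered in Theorem \ref{as} even for $d=1$. By Theorem \ref{lower}(ii), Theorem \ref{upper}(i) is false without (2.B) when $d=2$ and $\chi_*<\chi<(p-2)/(p+2)$.

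\begin{remark}\rm
The number $20$ is not optimized, and we do not determine the best logarithmic factor for $\chi\le\chi_*$. Nor do we determine the optimal exponent for nonstationary processes that violate (2.B).
\end{remark}

\section{Applications}\label{sec:app}

\subsection{Vector linear processes}
Let $X_i=\sum_{j\ge0}B_j\epsilon_{i-j}$, where the $\epsilon_i$ are centered with $q>4$ moments and $\sum_{j\ge t}|B_j|=O(t^{-\chi})$. By H\"older's inequality, the centered process $X_iX_i\tran-EX_0X_0\tran$ has $\delta_{j,q/2}=O(|B_j|)$. Theorem \ref{as} approximates its partial sums within $o(n^{2/q})$ almost surely whenever $\chi>1/2-2/q$. No condition on its long-run covariance matrix is needed.

\subsection{Nonlinear nonstationary time series}
Let $X_i$ be the centered version of $K_i(\sum_{j\ge0}B_{i,j}\epsilon_{i-j})$, where the maps $K_i$ share a Lipschitz constant and $\sup_i|B_{i,j}|=O((1+j)^{-3/2})$. If $\|\epsilon_0\|_p<\infty$, then (2.A) holds and so does \eqref{decay} with $\chi=1/2$. Under (2.B), this single decay condition gives the rate $o_P(n^{1/p})$ for every $p>2$.

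\section{Key ideas of the proof of Theorem \ref{upper}}\label{sec:key}

For random sequences $U,U'$ of the same length and $a\ge1$, let
\[
\rho_a(U,U')=\sup_f|Ef(U)-Ef(U')|,
\]
where $f$ takes values in $[0,1]$ and satisfies $|f(x)-f(x')|\le\|x-x'\|_*/a$. By convolution we may take $f$ smooth with bounded derivatives. Kantorovich--Rubinstein duality \cite[Theorem 5.10]{Vil} says that $\rho_a(U,U')$ is the minimum of $E\min(1,\|U-U'\|_*/a)$ over all couplings. It therefore suffices to compare expectations.

\subsection{Outline of the preparation step}
We group the observations into blocks of length $w$, with $\sqrt w$ slightly below $\tau_n$. A normalized block sum is an independent term plus a small dependent term. We truncate the independent term and spread its rare large values over long stretches of time.

\subsection{Outline of the Gaussian replacement}
We integrate out the innovations class by class, from a very sparse class to a dense one, and put independent Gaussian vectors in their place. The vectors already inserted smooth the test function for the next class. Within a class we use a random order, so that the second-order Lindeberg errors appear as a single sum in which cancellation occurs. We then split the errors over dyadic scales. Small terms are bounded using the Lipschitz constant of $f$, and large terms using only $0\le f\le1$. The second bound produces the last two regimes in \eqref{kappa}.

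Several ingredients have precedents. The dyadic decomposition goes back to \cite{KMT}. Smoothing one part of a sample by another that has already been made Gaussian is in the spirit of the inductive constructions for independent summands; see \cite{Ein}. Random-order resampling appears in Chatterjee (2008, \cite{Cha}), and Gaussian integration by parts is used for transport bounds by Bonis (2020, \cite{Bon}). Bonnerjee and Karmakar (2026, \cite{BK}) combine Haar coordinates with a Doob martingale of the innovations to approximate random fields; their local coupling gains nothing beyond four moments.

\section{Proof of Theorem \ref{lower}}\label{sec:lower}

\subsection{Part (i)}
We may take $d=1$, by appending independent Gaussian coordinates, and $\kappa'>0$. Since $\kappa$ is continuous in $\chi$, we may also take $A=0$. We use only the symmetry of $G$. If $\cT$ is an odd functional of the path, then $P(\cT(G)>0)\le1/2$. If in addition $\cT$ is $K$-Lipschitz for the maximum norm, then
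\begin{equation}\label{sym}
P(\cT(S)>x_n)\to1\quad\Longrightarrow\quad\liminf P\Big(\max_{i\le n}|S_i-G_i|>x_n/K\Big)\ge\frac12 .
\end{equation}
One such functional, with $K=4$, is $\cT_l(s)=\max_t(s_{t+l}-s_t)+\min_t(s_{t+l}-s_t)$. We treat the three terms of \eqref{kappa} in turn.

\medskip\noindent\emph{Case 1: $\kappa'<1/p$.}
Take $p<q<1/\kappa'$ and $X_i=\epsilon_i-E\epsilon_i$, where $P(\epsilon_i>x)=x^{-q}$ for $x\ge1$. Then $\cT_1(S)\ge\max_{2\le i\le n}\epsilon_i-C$, which exceeds $4n^{\kappa'}$ with probability tending to one.

\medskip\noindent\emph{Case 2: $\kappa'<1/(2+2p\chi)$.}
Choose $\alpha>p\chi$, $q>p$ and $b\in(0,1)$ so that
\[
b-\alpha/q\le-\chi,\qquad 2b<\alpha,\qquad \kappa'<1/(2+2\alpha+2b).
\]
Let $\epsilon_i$ encode independent standard normal variables $\epsilon_{i,0}$ and $\epsilon_{i,m}$, $m=2,4,8,\ldots$. Put $u_m=(2\alpha\log m)^{1/2}$ and
\begin{gather*}
Z_{i,m}=m^{-1/2}\sum_{0\le j<m}\epsilon_{i-j,m},\qquad U_{i,m}=m^{b-1/2}\min\{(Z_{i,m}-u_m)^+,1\},\\
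X_i=\epsilon_{i,0}+\sum_m(U_{i,m}-EU_{i,m}).
\end{gather*}
We have $P(Z_{i,m}>u_m)\le m^{-\alpha}$. By H\"older's inequality, scale $m$ contributes at most $Cm^{b-1-\alpha/q}\one_{j<m}$ to $\delta_{j,p}$. Hence the series converges in $L^p$ and $\delta_{j,p}\le C(1+j)^{-1-\chi}$. Stationarity gives (2.A), and the independent term $\epsilon_{i,0}$ gives (2.B).

For $U\ge0$ and $s\ge0$ we have $Ee^{-s(U-EU)}\le e^{s^2EU^2/2}$. Splitting an interval $I$ into residue classes modulo $m$ and using H\"older's inequality, we get
\[
E\exp\Big\{-s\sum_{i\in I}(U_{i,m}-EU_{i,m})\Big\}\le\exp\{s^2|I|m^{2b-\alpha}/2\}.
\]
The scales are independent, so $Ee^{-sX_I}\le e^{Cs^2|I|}$. The same holds if one scale is omitted.

Given $n$, let $m$ be the largest power of two with $m^{1+\alpha+b}\le n$, and let $l=\lfloor m^{1-b/2}\rfloor$. With probability tending to one, all sums over $l$ consecutive indices in $[1,n]$ exceed $-C\sqrt{m\log n}$, with or without scale $m$. On the other hand, $\Var(Z_{t+i,m}-Z_{t,m})=2i/m$ for $i\le m$, so
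\[
P(Z_{i,m}>u_m+1\text{ for }t<i\le t+l)\ge P(Z_{t,m}>u_m+2)-2le^{-m/(4l)}=m^{-\alpha-o(1)}.
\]
These events are independent as $t$ ranges over the multiples of $2m$, and at least $m^{\alpha+b}/3$ of them fit in $[1,n]$. So one occurs with probability tending to one, and then
\[
\cT_l(S)\ge m^{(1+b)/2}/2-C\sqrt{m\log n}>4n^{\kappa'}.
\]

\medskip\noindent\emph{Case 3: $\kappa'<(1-2\chi)/(2+4\chi)$.}
Let the $\epsilon_i$ be standard normal, and put $\varphi(z)=\cos z-e^{-1/2}$. For large $r$, cut $(2^r,2^{r+1}]$ into $N$ blocks of length $m$, a power of two with $m^{1+2\chi}\asymp2^r/r$. Let $Z_k$ be $m^{-1/2}$ times the sum of the $\epsilon_i$ in block $k$, and let $\eta=c_0m^{-\chi}$. Set $X_i=\epsilon_i+U_i$, where
\begin{equation}\label{pert}
U_i=\eta m^{-1/2}\varphi(Z_{k-1})\ \text{ for $i$ in block $k\ge2$},\qquad U_i=0\ \text{ for all other } i.
\end{equation}
The $U_i$ are centered and bounded, so (2.A) holds. Also $\delta_{j,p}\le Cc_0j^{-1-\chi}$ for $j\ge1$. Lemma \ref{mom}(a) gives $\|U_I\|_2\le Cc_0|I|^{1/2}$, so (2.B) holds for small $c_0$.

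For a path $s$, let $z_k(s)$ be $m^{-1/2}$ times its increment over block $k$. The functional
\[
\cT(s)=N^{-1}\sum_{k=3}^N\varphi(z_{k-1}(s))\sin z_k(s)
\]
is odd and $Cm^{-1/2}$-Lipschitz. We have $z_k(S)=Z_k+\eta\varphi(Z_{k-1})$. So the summands of $\cT(S)$ are bounded and $2$-dependent, with mean $e^{-1/2}\eta E\varphi(Z_1)^2+O(\eta^2)$. Since $N\eta^2\asymp r\to\infty$, Chebyshev's inequality gives $P(\cT(S)>c\eta)\to1$. Apply \eqref{sym} with the largest $r$ such that $2^{r+1}\le n$. The resulting bound is $c\eta\sqrt m\asymp(n/\log n)^{(1-2\chi)/(2+4\chi)}$. \qed

\subsection{Part (ii)}
Use \eqref{pert} with $m^{1+\chi}\asymp2^r$, so that $N\eta\asymp1$, and set $X_i=(\epsilon_i,U_i)\tran$. As before, (2.A) holds and $\Theta_{i,p}=O(i^{-\chi})$. Compute $z_k(s)$ from the first coordinate of $s$. Let $\cT(s)$ be the increment of the second coordinate over $(2^r,2^{r+1}]$, minus $\eta\sqrt m\sum_{k<N}\varphi(z_k(s))$. This functional is $C$-Lipschitz, and
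\[
\cT(S)=0,\qquad \cT(-S)=-2\eta\sqrt m\sum_{k<N}\varphi(Z_k).
\]
For $n=2^{r+1}$ we have $\eta\sqrt{mN}\asymp\tau_n$. If \eqref{goal} held, then $\cT(G)$ would be $o_P(\tau_n)$. By symmetry so would $\cT(-G)$, and hence $\cT(-S)$. This contradicts the central limit theorem for $\sum_k\varphi(Z_k)$. \qed

\section{Detailed Steps of the Proof of Theorem \ref{upper}}\label{sec:detail}

Let $e_k$ be independent, and let $U_i$ be a centered function of $(e_k)_{k\le i}$. We say that $U$ has \emph{profile} $\beta$ in $L^q$ if resampling $e_k$ changes $U_i$ by at most $\beta_{i-k}$ in $L^q$. We set $\beta_j=0$ for $j<0$.

\subsection{Preparation stage}

In case (i) we may take $\chi=\chi_*$ and $A=20$. In case (ii) we take $A=0$ and replace $p$ by $\min\{p,4/(1-2\chi)\}$, which leaves $\kappa$ unchanged. In both cases we then have
\begin{equation}\label{range}
0<\chi<1/2,\qquad 1\le p(1/2-\chi)\le2,\qquad \kappa=1/(2+2p\chi).
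\end{equation}
Put $L=\log n$, $a=L^{12}$ and $B=L^2$. Let $w$ be a power of two with
\[
w\asymp n^{2/p}L^{-26}\ \text{ in case (i)},\qquad w\asymp n^{2\kappa}L^{14}\ \text{ in case (ii)}.
\]
Let $N$ be the least power of two with $Nw\ge n$. Both $w$ and $N$ grow polynomially in $n$, and $a\sqrt w=o(\tau_n)$. Throughout, $n$ is large. We write $r_m=m^{1/2-\chi}(\log2m)^{-A}$.

\subsubsection{Blocking}
Let $I_k=(kw,(k+1)w]$ and $e_k=(\epsilon_i)_{i\in I_k}$. For $0\le k<N$ put
\[
T_k^0=w^{-1/2}E(X_{I_k}\mid e_k),\qquad Y_k=w^{-1/2}X_{I_k}-T_k^0 .
\]
By Lemma \ref{mom}, $\|Y_k\|_p\le Cr_w/\sqrt w$, and $Y$ has the $L^p$ profile given by $\beta_0=\beta_1=Cr_w/\sqrt w$ and $\beta_j=C\sum_{(j-1)w<i<(j+1)w}\delta_{i,p}$ for $j\ge2$. Therefore, with $\eta=Cw^{-\chi}L^{-A}$,
\begin{equation}\label{eta}
\sum_{j\ge r}\beta_j\le\eta(1+r)^{-\chi}\quad(r\ge0),\qquad \theta:=(N\eta^p)^{1/2}=O(L^{-7}).
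\end{equation}

\subsubsection{Oscillation within blocks}
\begin{proposition}\label{osc}
The variable $\Omega_n=\max_{0\le k<N}\max_{t\le w}|S_{kw+t}-S_{kw}|$ is $o_P(\tau_n)$.
\end{proposition}

\begin{proof}
For a dyadic interval $I$ in a block, let $\hat X_I=E(X_I\mid\epsilon_i,i\in I)$ and $R'_I=X_I-\hat X_I$. If $I$ has halves $I',I''$, put $R_I=\hat X_I-\hat X_{I'}-\hat X_{I''}$. If $|I|=1$, put $R_I=\hat X_I$. By Lemma \ref{mom}, $\|R_I\|_p+\|R'_I\|_p\le Cr_{|I|}$. The $R_I$ of a given length are independent, and their second moments sum to at most $Cw$ in each block.

The sum of $X$ over an initial segment of a block equals the sum of $R_I$ over all dyadic $I$ in the segment, plus at most one $R'_I$ of each length. Let $h(u)=\min(|u|^{p+1},1)$. For any $x_m\ge L\sqrt w$, Lemma \ref{FN} gives
\begin{gather}
P\Big(\Omega_n>2\sum_{m\le w}x_m\Big)\le C\sum_{m\le w}\pi_{n,m}+O(n^{-2}),\label{Om}\\
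\pi_{n,m}:=\sum_{|I|=m}E\{h(R_I/x_m)+h(R'_I/x_m)\}\le C\frac nm\Big(\frac{r_m}{x_m}\Big)^p.\notag
\end{gather}
In case (ii), take $x_m=L\sqrt w$. By \eqref{range}, $\pi_{n,m}\le C\theta^2$, so $\Omega_n=O_P(L^2\sqrt w)$.

In case (i), take $x_m=\varepsilon n^{1/p}(\log2m)^{-2}$ with $\varepsilon>0$ fixed. Then $\pi_{n,m}\le C\varepsilon^{-p}(\log2m)^{-18p}$, which is summable over dyadic $m$. For fixed $m$, the variables $|R_I|^p$ and $|R'_I|^p$ are uniformly integrable by (2.A), so $\pi_{n,m}\to0$. Dominated convergence gives $\Omega_n=o_P(n^{1/p})$.
\end{proof}

\subsubsection{Truncation}
We have $\sqrt w\,T_k^0=\sum_{I\subset I_k}R_I$. Lemma \ref{FN}, applied to each length at level $y\sqrt w$, gives
\[
P\big(|T_k^0|>y\log_2(2w)\big)\le CL\big(w^{-p\chi}y^{-p}+e^{-cy^2}\big).
\]
Call $k$ \emph{large} if $|T_k^0|>B/2$. Since $w^{-p\chi}\le L^C/N$, integration yields
\begin{equation}\label{big}
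E\big(|T_k^0|^2\one\{k\text{ large}\}\big)\le L^C/N .
\end{equation}
Let $T_k$ be the centered version of $T_k^0\one\{k\text{ not large}\}$, and put $T_k^\sharp=T_k^0-T_k$. Then $|T_k|\le B$.

Choose powers of two $g_0\asymp N^{1/4}$ and $g_1\asymp N^{1/2}$. In each dyadic interval of $[0,N)$ of length $g_1$, add the $T_k^\sharp$ with $g_0\nmid k$, and divide the total equally among the multiples of $g_0$ in that interval. Call the resulting sequence $\Lambda$. By \eqref{big}, outside an event of probability at most $L^CN^{-1/4}$, no multiple of $g_0$ is large and no such interval contains two large indices. The centering constants are at most $L^C/N$ each. Hence
\begin{equation}\label{Lam}
E|\Lambda|\le L^CN^{-1/8},\qquad P\Big(\|T^\sharp-\Lambda\|_*>2\max_k|T_k^0|+1\Big)\le L^CN^{-1/4}.
\end{equation}

Put $\xi=T+Y$ and $\Gamma_k=w^{-1}\sum_{i\in I_k}\Sigma_i$. Let $I\subset[0,N)$ be an interval of length $\ell$. By Lemma \ref{mom}(b), $(T^0+Y)_I$ is within $C\eta\ell^{1/2-\chi}$ in $L^2$ of $w^{-1/2}\sum_{k\in I}D_{I_k}$. The latter has covariance $\Gamma_I=O(\ell)$. By \eqref{big} and $\|Y_I\|_2\le C\eta\sqrt\ell$, removing $T^\sharp$ changes the covariance by at most $L^C\ell(N^{-1}+\eta N^{-1/2})=o(\ell^{1/2})$. Thus
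\begin{equation}\label{cov}
|\Var(\xi_I)-\Gamma_I|\le B\eta\ell^{1-\chi}+\ell^{1/2}.
\end{equation}
Finally, (2.B) and the same estimates with $\ell=1$ give $\Var(T_k)\succeq\lambda I_d$ and $\Gamma_k\succeq\lambda I_d$, where $\lambda=\lambda_*/2$.

\subsection{Gaussian replacement}

The next proposition is the core of the proof.

\begin{proposition}\label{core}
Assume \eqref{range}. Let $N=2^{j_*}\ge4$, $L\ge\log N$, $a,B\ge1$ and $\lambda>0$. Let the $e_k$ be independent, and let $\xi_k=T_k+Y_k$ for $0\le k<N$. Suppose that:
\begin{enumerate}[(a)]
\item $T_k$ is a centered function of $e_k$, with $|T_k|\le B$ and $\Var(T_k)\succeq\lambda I_d$;
\item $Y$ has an $L^p$ profile with $\sum_{j\ge r}\beta_j\le\eta(1+r)^{-\chi}$, where $\eta\le\sqrt\lambda/4$ and $\theta=(N\eta^p)^{1/2}\le1$;
\item the matrices $\Gamma_k\succeq\lambda I_d$ satisfy \eqref{cov} for all dyadic $I$;
\item for some $j_0\le j_*$, the sequence $\Lambda$ is supported on the multiples of $2^{j_0}$ and is a function of the $e_k$ with $2^{j_0}\nmid k$.
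\end{enumerate}
If $\tilde\gamma$ has independent $N(0,\Gamma_k)$ entries, then
\[
\rho_a(\xi+\Lambda,\tilde\gamma)\le C\big(B^3L^4/a+BL^3\theta+E|\Lambda|+N^{-1}\big),
\]
where $C$ depends only on $d,p,\chi,\lambda$.
\end{proposition}

We shall use the following calculation repeatedly. Suppose that $2\le q\le p$, and that at most $N/\ell$ variables $z_I\ge0$ satisfy $\|z_I\|_q\le C\zeta\eta^{p/q}\ell^{1/2-\chi}$. Since $z^2\one_{z>\zeta}\le\zeta^{2-q}z^q$, \eqref{range} gives
\begin{equation}\label{rare}
E\Big(\ell^{-1}\sum_Iz_I^2\one_{z_I>\zeta}\Big)^{1/2}\le C\zeta\big(N\eta^p\ell^{q(1/2-\chi)-2}\big)^{1/2}\le C\zeta\theta .
\end{equation}

\subsubsection{The intermediate sequences}
For $0\le j\le j_*$ let $\cL_j$ be the set of multiples of $2^j$ in $[0,N)$, and let $\cL_{j_*+1}=\emptyset$. Put $\cK_j=\cL_j\setminus\cL_{j+1}$. Attach independent standard exponential clocks $t_k$ to the indices. Reveal first the $e_k$ with $k<0$, and then the classes $\cK_0,\ldots,\cK_{j_*}$, each in the order of its clocks.

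Let $\cD_kU$ be the change in the conditional expectation of $U$ when $e_k$ is revealed. Given the clocks, these are martingale differences, with
\[
\cD_kT_i=\one_{i=k}T_k,\qquad \|\cD_kY_i\|_p\le\beta_{i-k}.
\]
Put $d_k=\sum_i\cD_k\xi_i$, $V_k=Ed_kd_k\tran$ and $\sigma^2=\lambda/2$. Since $\|d_k-T_k\|_2\le\eta$, we have $\sigma^2I_d\preceq V_k\preceq4B^2I_d$. Let $y=E(Y\mid e_k,k<0)$. For $|I|=\ell$, Lemma \ref{mom}(b) bounds $\|y_I\|_p$ and $\|\xi_I-d_I\|_2$ by $C\eta\ell^{1/2-\chi}$. As $\Var(d_I)=V_I$, assumption (c) gives
\begin{equation}\label{VG}
|V_I-\Gamma_I|\le CB\eta\ell^{1-\chi}+\ell^{1/2}.
\end{equation}

Let $\gamma_k\sim N(0,V_k)$ be independent of each other and of everything else. Define
\[
W_j=E^{\cL_j}\xi+\gamma\one_{\cL_j},
\]
so that $W_{j_*+1}=\xi$ and $W_0=y+\gamma$. We prove below that, for any function $\Lambda'$ of $(e_k)_{k\notin\cL_j}$,
\begin{equation}\label{step}
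\rho_a(W_{j+1}+\Lambda',W_j+\Lambda')\le C\big(B^3L^3/a+BL^2\theta+N^{-3}\big).
\end{equation}

Let us first deduce the proposition. Use \eqref{step} with $\Lambda'=\Lambda$ for $j\ge j_0$, and with $\Lambda'=0$ for $j<j_0$. In between, $W_{j_0}$ contains independent Gaussian noise of covariance at least $\sigma^2I$ on the support of $\Lambda$. Hence $\rho_a(W_{j_0}+\Lambda,W_{j_0})\le E|\Lambda|/\sigma$. Next, Lemma \ref{smooth}(a) and \eqref{rare} give $\rho_a(y+\gamma,\gamma)\le CL(1/a+\theta)$.

Finally, interpolate linearly between the covariances of $\gamma$ and $\tilde\gamma$. All intermediate covariances dominate $\sigma^2I$. So the derivative of the expectation of $f$ is $\frac12E\tr(Q\nabla^2F)$, where $Q=\mathrm{diag}(V_k-\Gamma_k)$ and $F$ is as in Lemma \ref{smooth}. Apply part (b) of that lemma with $\ell_0=1$ and $\zeta_\ell=2B$. By \eqref{VG}, $z_I>2B$ implies $z_I\le CB\eta\ell^{1/2-\chi}$. Thus \eqref{rare} gives $\rho_a(\gamma,\tilde\gamma)\le CBL(\sqrt L/a+\theta)$. Adding the bounds proves Proposition \ref{core}, subject to \eqref{step}.

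\subsubsection{Replacing one class}
For $j=j_*$, \eqref{step} follows from $E\|W_{j+1}-W_j\|_*\le CB$. Fix $j<j_*$, and write $\cK=\cK_j$, $g=2^{j+1}$ and $M=N/g$. Call the $M$ dyadic intervals of length $g$ \emph{windows}. The window $[sg,(s+1)g)$ has its left endpoint in $\cL_{j+1}$, and contains exactly one index of $\cK$, namely $sg+g/2$.

Let $\cS:(\R^d)^N\to(\R^d)^M$ take sums over windows. Let $\iota:(\R^d)^M\to(\R^d)^N$ place the entries at the left endpoints, with zeros elsewhere; it preserves $\|\cdot\|_*$. Let $\ell_0$ be the least power of two with $\ell_0\ge B^2L$, and let $P=P_{\ell_0}$ be the averaging operator on $(\R^d)^M$ from Lemma \ref{smooth}. Then
\begin{equation}\label{coarse}
\|x-\iota P\cS x\|_*\le2\max_{|I|=\min(g\ell_0,N)}\sum_{i\in I}|x_i|,
\end{equation}
where $I$ is dyadic.

If $I$ consists of $\ell$ windows, then for each lag $s$ at most $\ell$ indices $k\in\cK$ have $k+s\in I$. So $\sum_{k\in\cK}\sum_{i\in I}|\cD_kY_i|$ has $L^p$ norm at most $\eta\ell$. Since $N^{1/p}\eta\le1$,
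\begin{equation}\label{mass}
E\max_{|I|=g\ell}\sum_{k\in\cK}\sum_{i\in I}|\cD_k\xi_i|\le2B\ell .
\end{equation}
Put $\Xi=\sum_{k\in\cK}\cD_k\xi=(E^{\cL_{j+1}}-E^{\cL_j})\xi$. By \eqref{coarse}, \eqref{mass} and $E\max_k|\gamma_k|\le CB\sqrt L$, we may apply $\iota P\cS$ to the term $\Xi$ in $W_{j+1}$ and to the term $\gamma\one_\cK$ in $W_j$. The cost in $\rho_a$ is at most $CB\ell_0\sqrt L/a$.

Write $\gamma\one_{\cL_{j+1}}=\sigma\iota Z+\gamma'$, with $Z$ standard Gaussian in $(\R^d)^M$ and $\gamma'$ independent of $Z$. For a test function $f$, define
\[
F(x)=E_Zf\big(E^{\cL_j}\xi+\Lambda'+\gamma'+\iota(x+\sigma Z)\big).
\]
This random function is of the kind considered in Lemma \ref{smooth}. It does not depend on the clocks or on $(e_k)_{k\in\cK}$. It remains to compare $EF(P\cS\Xi)$ with $EF(P\cS(\gamma\one_\cK))$.

For $t\ge0$ let $\cA_t=\{k\in\cK:t_k>t\}$. For $k\in\cK$ put
\[
\cD_{k,t}=E^{(\cL_{j+1}\cup\cA_t)\setminus\{k\}}-E^{\cL_{j+1}\cup\cA_t},\qquad v_k=\cS\cD_{k,t}\xi,\qquad Q_t=\sum_{k\in\cK}E^k(v_kv_k\tran).
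\]
Thus $\cD_{k,t}=0$ if $k\notin\cA_t$. Let $\bar Q_t$ be block diagonal, with entry $E(\sum_i\cD_{k,t}\xi_i)(\sum_i\cD_{k,t}\xi_i)\tran$ at the window of $k$. Conditioning on $t_k$ shows that $\int_0^\infty\bar Q_t\,dt=\mathrm{diag}(V_k)_{k\in\cK}$. Take an independent vector $\gamma^t\sim N(0,\int_t^\infty\bar Q_s\,ds)$, and set
\[
x_t=P\cS(E^{\cL_{j+1}\cup\cA_t}-E^{\cL_j})\xi+P\gamma^t,\qquad \phi(t)=EF(x_t).
\]
Then $\phi(0)=EF(P\cS(\gamma\one_\cK))$. Also $P(\cA_{4L}\ne\emptyset)\le N^{-3}$ and $|\bar Q_t|\le CB^2Ne^{-t}$, with each diagonal entry at most $CB^2e^{-t}$. Hence
\begin{equation}\label{end}
|\phi(4L)-EF(P\cS\Xi)|\le N^{-3}+CB/a .
\end{equation}

Each $k\in\cA_t$ is revealed at rate one, and $x_t$ then jumps by $Pv_k$. Given $\cA_t$, neither $x_t$ nor $F$ depends on that $e_k$, and $E^kv_k=0$. Therefore
\begin{align}
\phi'(t)&=E\Big[\sum_{k\in\cK}E^k\{F(x_t+Pv_k)-F(x_t)\}-\tfrac12\tr\big(P\bar Q_tP\nabla^2F(x_t)\big)\Big]\notag\\
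&=\tfrac12E\tr\big(P(Q_t-\bar Q_t)P\nabla^2F(x_t)\big)+E\sum_{k\in\cK}E^k\cR(Pv_k),\label{deriv}
\end{align}
where $\cR$ is the remainder after the second-order Taylor expansion of $F$ at $x_t$.

\medskip\noindent\emph{The remainder.}
Let $u_k=\sum_i|\cD_{k,t}Y_i|$, so that $\|u_k\|_p\le\eta$. If $|v_k|_1>2B$, then $u_k>1$ and $|v_k|_1\le2u_k$. Since $|\cR(v)|\le C(1+|v|^2)$, these jumps contribute at most $C\sum_kEu_k^p\le C\theta^2$ to \eqref{deriv}.

For the other jumps, use Lemma \ref{smooth}(c) with $\nu(\cdot)=\sum_kE^k\one\{v_k\in\cdot,\ |v_k|_1\le2B\}$. The proof of \eqref{mass} applies equally to $E^k|\cD_{k,t}\xi_i|$. So these jumps contribute at most $CB^3L^2/a$.

\medskip\noindent\emph{The second-order term.}
The matrix $Q_t-\bar Q_t$ is bilinear in $\xi=T+Y$. Write it as $Q^{TT}+(Q^{TY}+Q^{YT})+Q^{YY}$, and apply Lemma \ref{smooth}(b) to each of the three symmetric parts. We identify a dyadic interval of $\ell$ sites in $[0,M)$ with the union of the corresponding windows.

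The matrix $Q^{TT}$ is block diagonal with independent centered entries $(\one_{t_k>t}-e^{-t})\Var(T_k)$. Take $\zeta_\ell=\max_{I}z_I$ at each length $\ell$. Hoeffding's inequality gives $E\zeta_\ell\le CB^2\sqrt L$, so the contribution is at most $CB^2L^2/a$.

For $Q^{TY}+Q^{YT}$, Lemma \ref{fluct} below gives $\|z_I\|_p\le CB\eta\ell^{1/2-\chi}$. Take $\zeta_\ell=B$. By \eqref{rare}, the contribution is at most $CBL(\sqrt L/a+\theta)$.

For $Q^{YY}$ and $p\ge4$, Lemma \ref{fluct} gives $\|z_I\|_{p/2}\le C\eta^2\ell^{1/2-\chi}$. We take $\zeta_\ell=1$ and use \eqref{rare} with $q=p/2$. For $p<4$, the triangle and H\"older inequalities give $\|z_I\|_{p/2}\le C\eta^2\ell^{1/2}$. We take $\zeta_\ell=0$ and use
\[
E\Big(\ell^{-1}\sum_Iz_I^2\Big)^{1/2}\le\Big(\sum_IE(z_I/\sqrt\ell)^{p/2}\Big)^{2/p}\le C\theta^{4/p}\le C\theta .
\]
In both cases the contribution is at most $CL(\sqrt L/a+\theta)$.

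Altogether, $|\phi'(t)|\le C(B^3L^2/a+BL\theta)$. Integrating over $[0,4L]$ and using \eqref{end} proves \eqref{step}, once the following lemma is established.

\subsubsection{Fluctuation of the conditional covariance}

\begin{lemma}\label{fluct}
Let $(U,U')$ be $(T,Y)$ or $(Y,T)$, with $q=p$ and $b=B\eta$. Alternatively, let $p\ge4$ and $(U,U')=(Y,Y)$, with $q=p/2$ and $b=\eta^2$. For a dyadic interval $I$ of $\ell$ windows,
\[
\Big\|\sum_{|I'|=|I|}|Q^{UU'}_{II'}|\Big\|_q\le Cb\ell^{1-\chi},
\]
where $Q_{II'}$ is the sum of the $d\times d$ entries of $Q$ with row in $I$ and column in $I'$.
\end{lemma}

\begin{proof}
Divide $T$ by $B$ and $Y$ by $\eta$. Then $U$ and $U'$ have a common profile $\beta$ in $L^{q_1}$ and $L^{q_2}$ respectively, where $1/q_1+1/q_2=1/q$ and $\sum_{s\ge r}\beta_s\le3(1+r)^{-\chi}$. The exponent for $T$ is $\infty$. By H\"older's inequality,
\begin{equation}\label{hold}
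\big\|E^k\big(|\cD_{k,t}U_i|\,|\cD_{k,t}U'_{i'}|\big)\big\|_q\le\beta_{i-k}\beta_{i'-k}.
\end{equation}
For dyadic $J\subset I$ of any length, put $n_J=|\cK\cap J|$ and
\[
\Phi_J=\sum_{k\in\cK\cap J}E^k(\cD_{k,t}U_J)(\cD_{k,t}U'_J)\tran .
\]
Row $I$ of $Q^{UU'}$ consists of $\Phi_I-E\Phi_I$ on the diagonal, together with terms $(k,i,i')$ in which one of the pairs $(k,i)$, $(k,i')$ has exactly one member in $I$. For a given lag $s$ there are at most $2\min(s,\ell)$ such pairs with $k\in\cK$. By \eqref{hold}, these terms contribute at most $C\sum_s\beta_s\min(s,\ell)\le C\ell^{1-\chi}$. It remains to bound $\Phi_I-E\Phi_I$.

If $J$ has left and right halves $J',J''$, put $\Psi_J=\Phi_J-\Phi_{J'}-\Phi_{J''}$. If $|J|=1$, put $\Psi_J=\Phi_J$. Then $\Phi_I=\sum_{J\subset I}\Psi_J$. We claim that for $|J|=m$,
\begin{equation}\label{Psi}
\|\Psi_J\|_q\le Cn_Jm^{-\chi}.
\end{equation}
This is clear for $m=1$. For $m\ge2$, causality shows that only $k\in J'$ contribute. By \eqref{hold}, each contributes at most $C\,\mathrm{dist}(k,J'')^{-\chi}$. If $m\le g$, such a $k$ is the left endpoint of $J'$, at distance $m/2$. If $m>g$, the distances are $g/2,3g/2,\ldots$, and there are $m/(2g)$ of them. In both cases \eqref{Psi} follows.

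Let $\omega_k=(e_k,t_k)$ for $k\ge0$ and $\omega_k=e_k$ for $k<0$. Then $\Psi_J$ is a function of $(\omega_k)_{k\le\max J}$. We next claim that resampling $\omega_{k'}$, where $k'<\min J$, changes $\Psi_J$ in $L^q$ by at most
\begin{equation}\label{res}
C\sqrt{n_J}\sum_{i\in J}\beta_{i-k'} .
\end{equation}
It suffices to prove this for $\Phi_J$. Regard $\hat U=E^{\cL_{j+1}\cup(\cA_t\setminus J)}U_J$ as a function of $(e_k)_{k\in\cA_t\cap J}$. For each such $k$, $\cD_{k,t}U_J$ is the orthogonal projection of $\hat U$ onto the centered functions of $e_k$. These subspaces are mutually orthogonal. Resampling $\omega_{k'}$ changes $\hat U$ by at most $\sum_{i\in J}\beta_{i-k'}$ in $L^{q_1}$, whether or not it changes $\cA_t$. By Bessel's inequality, the vector $(\cD_{k,t}U_J)_{k\in\cK\cap J}$ changes by no more than this, in the $L^{q_1}$ norm of $(\sum_kE^k|\cdot|^2)^{1/2}$. The vector itself has norm at most $C\sqrt{n_J}$. The same statements hold for $U'$ in $L^{q_2}$. The Cauchy--Schwarz and H\"older inequalities now give \eqref{res}.

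Fix $m$, and let $\Psi_J^\circ=E(\Psi_J\mid\omega_k,k\in J)$ for $|J|=m$. These variables are independent. Also $n_J\le m$ and $\sum_Jn_J=\ell$. So \eqref{Psi} and \eqref{burk} give
\[
\Big\|\sum_J(\Psi^\circ_J-E\Psi_J)\Big\|_q\le C\sqrt\ell\,m^{1/2-\chi}.
\]
Furthermore,
\[
\sum_J(\Psi_J-\Psi_J^\circ)=\sum_{k'}\ \sum_{J:\min J>k'}\big\{E(\Psi_J\mid\omega_k,k\ge k')-E(\Psi_J\mid\omega_k,k>k')\big\}
\]
is a sum of reverse martingale differences indexed by $k'$. By \eqref{res}, the $k'$th difference has norm at most $C\sum_s\beta_sc_s(k')$. Here $c_s(k')=\sqrt{n_J}$ if $k'+s\in J$ and $k'<\min J$ for some $J$, and $c_s(k')=0$ otherwise. We have $\sum_{k'}c_s(k')^2=\ell\min(s,m)$. By \eqref{burk} and Minkowski's inequality, the sum has norm at most
\[
C\sqrt\ell\sum_s\beta_s\min(s,m)^{1/2}\le C\sqrt\ell\,m^{1/2-\chi}.
\]
Use these two bounds for $m\le\ell$, and \eqref{Psi} directly for $m>\ell$. Since $0<\chi<1/2$,
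\[
\|\Phi_I-E\Phi_I\|_q\le C\sum_{m\le\ell}\sqrt\ell\,m^{1/2-\chi}+C\sum_{m>\ell}\ell m^{-\chi}\le C\ell^{1-\chi}.\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof}
The sequences built in the preparation stage satisfy the hypotheses of Proposition \ref{core}. With $a=L^{12}$, $B=L^2$, \eqref{eta} and \eqref{Lam}, it gives $\rho_a(\xi+\Lambda,\tilde\gamma)=O(L^{-2})$. So there is a coupling with $P(\|\xi+\Lambda-\tilde\gamma\|_*>a)=O(L^{-2})$.

Generate $\tilde\gamma$ from $\xi+\Lambda$ by independent randomization according to this coupling. Then generate $G$ from its conditional law given that its block increments are $\sqrt w\,\tilde\gamma_k$. Since $\sup_t|\Sigma_t|<\infty$, the oscillation of $G$ within every block is at most $L\sqrt w$, outside an event of probability $O(n^{-2})$. Also $P(\max_k|Y_k|>1)\le C\theta^2$ and $|T_k^0|\le\Omega_n/\sqrt w+|Y_k|$. Together with \eqref{Lam}, these bounds show that, with probability $1-O(L^{-2})$,
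\begin{equation}\label{final}
\max_{i\le n}|S_i-G_i|\le3\Omega_n+Ca\sqrt w .
\end{equation}
Theorem \ref{upper} follows from Proposition \ref{osc}. \qed

\subsection{Proof of Theorem \ref{as}}
Here $\Sigma_t=\Sigma$ for all $t$. We use the construction of case (i) with $n=2^r$, on the indices $(n,2n]$. Note that $\sum_r2^rh(2^{-r/p}u)\le C|u|^p$. By stationarity, the terms in \eqref{Om} therefore satisfy
\[
\sum_r\sum_m\pi_{2^r,m}\le C\varepsilon^{-p}\sum_m(\log2m)^{-18p}<\infty .
\]
The Borel--Cantelli lemma gives $\Omega_n=o(n^{1/p})$ almost surely along $n=2^r$.

If $\Sigma u=0$, then $u\tran D_t=0$, so $\|u\tran X_I\|_p\le Cr_{|I|}$ by Lemma \ref{mom}(b). The same summation shows that, almost surely for large $r$, $|u\tran X_I|\le x_{|I|}$ for every dyadic $I\subset(n,2n]$. Hence $u\tran S_i=o(i^{1/p})$ almost surely. We may thus project onto the range of $\Sigma$, where (2.B) holds by Lemma \ref{mom}(b).

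To make different values of $r$ independent, replace $Y_k$ by $Y'_k=E(Y_k\mid e_0,\ldots,e_{N-1})$. The profile is preserved, and $\|Y_I-Y'_I\|_p\le C\eta\ell^{1/2-\chi}$ for $|I|=\ell$. So the argument for \eqref{cov} still applies. Decomposing initial segments into dyadic intervals, we also get
\[
\big\|\,\|Y-Y'\|_*\big\|_p\le C\sum_{\ell\le N}(N/\ell)^{1/p}\eta\ell^{1/2-\chi}\le CL .
\]
Thus $P(\|Y-Y'\|_*>a)=O(L^{-2})$.

The sequences $T+Y'+\Lambda$ for different $r$ depend on disjoint sets of innovations. Generating the Gaussian increments from them by independent randomizations gives one i.i.d.\ $N(0,\Sigma)$ sequence. The bound \eqref{final} holds for the increments over $(2^r,2^{r+1}]$ outside an event of probability $O(r^{-2})$. By the Borel--Cantelli lemma, the error on this interval is $o(2^{r/p})$ almost surely. Summing over $r$ completes the proof. \qed

\section{Some Useful Results}\label{sec:useful}

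For martingale or reverse martingale differences $M_k$ and $q\ge2$, Burkholder's inequality gives
\begin{equation}\label{burk}
\Big\|\sum_kM_k\Big\|_q\le C\Big(\sum_k\|M_k\|_q^2\Big)^{1/2}.
\end{equation}
The first lemma collects standard consequences; compare \cite{Wu07}.

\begin{lemma}\label{mom}
Let $U$ have a summable profile $\beta$ in $L^p$, and let $I$ be an interval of length $m$. Put $b_m=\sum_j\beta_j\min(j+1,m)^{1/2}$.
\begin{enumerate}[(a)]
\item For every set $K$, $\|U_I-E^KU_I\|_p\le C\{\sum_{k\in K}(\sum_{i\in I}\beta_{i-k})^2\}^{1/2}$. In particular, $\|U_I\|_p\le C\sqrt m\sum_j\beta_j$.
\item Let $M_k$ be martingale differences, in any order, with
\[
\|M_k\|_p\le\sum_i\beta_{i-k}\one\{\text{exactly one of $i,k$ lies in }I\}.
\]
Then $\|\sum_kM_k\|_p\le Cb_m$. This bound applies to $U_I-E^KU_I$ when $K\cap I=\emptyset$, to $E(U_I\mid e_k,k<\min I)$, and to $U_I-\sum_{k\in I}\sum_i\mathcal P_kU_i$.
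\item If $\sum_{j\ge r}\beta_j\le(1+r)^{-\chi}(\log(2+r))^{-A}$ with $\chi<1/2$, then $b_m\le Cm^{1/2-\chi}(\log2m)^{-A}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), integrate out the variables in $K$ one at a time. The difference caused by $e_k$ has norm at most $\sum_{i\in I}\beta_{i-k}$, and \eqref{burk} applies. For (b), note that for each lag $j$ at most $2\min(j,m)$ indices $k$ have exactly one of $k,k+j$ in $I$. Now use \eqref{burk} and Minkowski's inequality. The three examples follow by the decomposition in (a) or by writing $U_I=\sum_k\mathcal P_kU_I$. Part (c) is summation by parts.
\end{proof}

\begin{lemma}\label{FN}
Let $U_i$ be independent centered vectors with $\sum_iE|U_i|^2\le v$, and let $h(u)=\min(|u|^{p+1},1)$. Then, for $x>0$,
\[
P(\|U\|_*>x)\le C\sum_iEh(U_i/x)+Ce^{-cx^2/v}.
\]
\end{lemma}

\begin{proof}
We may assume $x^2\ge4v$. Replace $U_i$ by $U_i\one_{|U_i|\le x}$, at a cost of $\sum_iP(|U_i|>x)$. Recentering changes the partial sums by at most $v/x\le x/4$. For independent centered real $\zeta_i$ with partial sums $s_t$, Etemadi's inequality gives $P(\max_t|s_t|\ge3z)\le3\max_tP(|s_t|\ge z)$. The Fuk--Nagaev inequality \cite[Corollary 1.8]{Nag} gives, for $q\ge2$,
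\[
P(s_t\ge z)\le C_qz^{-q}\sum_iE|\zeta_i|^q+\exp\Big(-c_qz^2\Big/\sum_iE\zeta_i^2\Big).
\]
Apply both to each coordinate, with $q=p+1$.
\end{proof}

\begin{lemma}\label{smooth}
Let $M$ be a power of two and $L\ge\max(1,\log M)$. Let $f:(\R^d)^M\to[0,1]$ be smooth and $1/a$-Lipschitz for $\|\cdot\|_*$. Put $F(x)=Ef(x+\sigma Z)$, with $Z$ standard Gaussian. For dyadic $\ell\le M$, let $P_\ell$ replace each entry by its average over the dyadic interval of length $\ell$ containing it. For $\ell>M$, let $P_\ell=0$. The following hold for every $x$ and every power of two $\ell_0$, with $C$ depending only on $d$ and $\sigma$. Sums run over $\ell\le M$.
\begin{enumerate}[(a)]
\item For every $y$,
\[
|F(x+y)-F(x)|\le C\sum_\ell\Big\{\frac1a+\Big(\ell^{-1}\sum_{|I|=\ell}|y_I|^2\one_{|y_I|>1}\Big)^{1/2}\Big\}.
\]
\item Let $Q$ be symmetric, and put $z_I=|I|^{-1/2}\sum_{|I'|=|I|}|Q_{II'}|$. For any $\zeta_\ell\ge0$,
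\[
|\tr(P_{\ell_0}QP_{\ell_0}\nabla^2F(x))|\le C\sum_\ell\Big\{\frac{\zeta_\ell\sqrt L}a+\Big(\ell^{-1}\sum_{|I|=\ell}z_I^2\one_{z_I>\zeta_\ell}\Big)^{1/2}\Big\}.
\]
\item Let $\cR(v)=F(x+v)-F(x)-\nabla F(x)\cdot v-\frac12v\cdot\nabla^2F(x)v$. Then $|\cR(v)|\le C(1+|v|^2)$. If $\nu$ is a finite measure on $\{|v|_1\le2B\}$ and $\ell_0\ge B^2L$, then
\[
\Big|\int\cR(P_{\ell_0}v)\,\nu(dv)\Big|\le\frac{CB^2L}a\sum_\ell\ell^{-1}\max_{|I|=\ell}\int|v_I|\,\nu(dv).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Gaussian integration by parts gives $\nabla F(x)=\sigma^{-1}E[f(x+\sigma Z)Z]$. For any matrix $K$ it also gives
\[
\tr(K\nabla^2F(x))=\sigma^{-1}E[\nabla f(x+\sigma Z)\cdot KZ]=\sigma^{-2}E[f(x+\sigma Z)(Z\cdot KZ-\tr K)].
\]
Consequently,
\begin{equation}\label{two}
|\nabla F\cdot v|\le C\min(\|v\|_*/a,|v|),\qquad |\tr(K\nabla^2F)|\le C\min(E\|KZ\|_*/a,|K|).
\end{equation}
This proves the first assertion of (c). The Haar projection $\Delta_\ell=P_\ell-P_{2\ell}$ satisfies
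\begin{equation}\label{haar}
\|\Delta_\ell v\|_*\le\max_{|I|=\ell}|v_I|,\qquad |\Delta_\ell v|^2\le\ell^{-1}\sum_{|I|=\ell}|v_I|^2 .
\end{equation}

(a) Write $y=\sum_\ell\Delta_\ell y$. At length $\ell$, split $y$ into its restrictions to the intervals with $|y_I|\le1$ and with $|y_I|>1$. Apply the first bounds in \eqref{two} and \eqref{haar} to the former, and the second bounds to the latter.

(b) By telescoping and symmetry, the trace equals $\sum_{\ell\ge\ell_0}\tr(\Delta_\ell Q(P_\ell+P_{2\ell})\nabla^2F)$. At length $\ell$, write $Q=Q'+Q''$, where $Q'$ keeps the rows in the intervals with $z_I\le\zeta_\ell$. For such $I$, the Gaussian vector $(Q'(P_\ell+P_{2\ell})Z)_I$ has second moment at most $4\ell^{-1}\sum_{I'}|Q_{II'}|^2\le4\zeta_\ell^2$. By \eqref{haar} and the Gaussian maximal inequality,
\[
E\|\Delta_\ell Q'(P_\ell+P_{2\ell})Z\|_*\le C\zeta_\ell\sqrt L .
\]
For the remaining rows,
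\[
|\Delta_\ell Q''(P_\ell+P_{2\ell})|^2\le4|P_\ell Q''P_\ell|^2\le4\ell^{-1}\sum_{|I|=\ell}z_I^2\one_{z_I>\zeta_\ell}.
\]
Now use \eqref{two}.

(c) A Gaussian change of measure gives
\[
\nabla\cR(v)=E[\nabla f(x+\sigma Z)\,\psi(v/\sigma,Z)],\qquad \psi(v,Z)=e^{v\cdot Z-|v|^2/2}-1-v\cdot Z .
\]
Here $|\psi(v,Z)|\le\frac12\{(v\cdot Z)^2+|v|^2\}e^{|v\cdot Z|}$. With $v_{\ell,u}=P_{2\ell}v+u\Delta_\ell v$, telescoping gives
\[
\cR(P_{\ell_0}v)=\sum_{\ell\ge\ell_0}\int_0^1\nabla\cR(v_{\ell,u})\cdot\Delta_\ell v\,du .
\]
The sequence $v_{\ell,u}$ is constant on dyadic intervals of length $\ell$, and $|v_{\ell,u}|_1\le2B$. Put $Z_\ell^*=\max_{|I|=\ell}|Z_I|/\sqrt\ell$. Then $|v_{\ell,u}|^2\le4B^2/\ell$ and $|v_{\ell,u}\cdot Z|\le2BZ_\ell^*/\sqrt\ell$. Since $\ell\ge B^2L$, we have, uniformly in $v$ and $u$,
\[
|\psi(v_{\ell,u}/\sigma,Z)|\le\psi_\ell^*:=CB^2\ell^{-1}\{1+(Z_\ell^*)^2\}e^{CZ_\ell^*/\sqrt L}.
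\]
The bound $P(Z_\ell^*>C\sqrt L+s)\le e^{-s^2/2}$ gives $E\psi_\ell^*\le CB^2L/\ell$. After integration against $\nu$, the term of length $\ell$ is
\[
E\Big[\nabla f(x+\sigma Z)\cdot\Delta_\ell\int\!\!\int_0^1\psi(v_{\ell,u}/\sigma,Z)\,v\,du\,\nu(dv)\Big].
\]
By \eqref{haar} and the Lipschitz bound on $f$, its absolute value is at most $a^{-1}E\psi_\ell^*\max_{|I|=\ell}\int|v_I|\,\nu(dv)$.
\end{proof}

\end{document}
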